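\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\title{Transmission angles and absolutely continuous spectrum
\\ for Jacobi matrices with matrix entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{defini}{Definition}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\UM}{{\mathbb U}}
\newcommand{\GM}{{\mathbb G}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\Ww}{{\cal W}}
\newcommand{\Tt}{{\cal T}}
\newcommand{\Jj}{{\cal J}}
\newcommand{\Mm}{{\cal M}}
\newcommand{\one}{{\bf 1}}
\newcommand{\nul}{{\bf 0}}
\newcommand{\im}{\Im m}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\rank}{rank}
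\DeclareMathOperator{\diag}{diag}

\begin{document}

\maketitle

\begin{abstract}
By Remling's theorem, the right limits of a scalar Jacobi matrix are
reflectionless on its absolutely continuous spectrum. Here the corresponding
result is found for $L\times L$ entries and arbitrary spectral multiplicity
$r$. The transmission probabilities $\sin^2\theta_1,\ldots,\sin^2\theta_L$ of
every right limit satisfy $\theta_1+\ldots+\theta_L\geq\frac{\pi}{2}\,r$, and
this bound is optimal. The more obvious generalization, that $r$ channels are
reflectionless, is false: absolutely continuous spectrum can pass infinitely
many mirrors which transmit each channel with probability only
$\sin^2(\pi/2L)$. The proof rests on the plurisuperharmonicity of the sum of the
angles. Applications include a Denisov-Rakhmanov theorem and the generic absence
of absolutely continuous spectrum for Schr\"odinger operators on strips.
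\end{abstract}

\vspace{.5cm}

\section{Introduction}

Building on work of Breimesser and Pearson \cite{BP}, Remling \cite{Rem} proved
that every right limit of a scalar Jacobi matrix is reflectionless on the
essential support of the absolutely continuous spectrum. This one statement
contains the semicontinuity theorem of Last and Simon \cite{LS}, a good part of
Kotani theory and the Denisov-Rakhmanov theorem \cite{Den}. For Jacobi matrices
with $L\times L$ entries, the absolutely continuous spectrum has a multiplicity
$r(E)$ between $0$ and $L$. Their Weyl theory is developed in \cite{Ber,SB}.
Kotani and Simon \cite{KS} analyzed all multiplicities for almost every member
of an ergodic family, constancy results for minimal families were obtained in
\cite{OC}, and sufficient criteria for a given multiplicity can be found in
\cite{BST}. Remling's theorem was recently extended by Carvalho and Freitas
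\cite{CF} to the set where $r(E)=L$. For $0<r(E)<L$ no analogue seems to be
known. Yet this is the typical case: the Laplacian on a wide strip has full
multiplicity only on a short interval around the band center. The difficulty is
that the Weyl matrix then lies on the boundary of the matrix upper half-plane,
where the hyperbolic distance is of no use.

\vspace{.2cm}

This paper treats all multiplicities. The two Weyl matrices of a two-sided
Jacobi matrix determine $L$ angles $\theta_j(E)\in[0,\frac{\pi}{2}]$, and
$\sin^2\theta_j(E)$ are the probabilities for transmission from one end to the
other. The main result (Theorem~\ref{theo-main}) states that for every right
limit and almost every energy
\begin{equation}\label{eq-intro}
\theta_1(E)+\ldots+\theta_L(E)\;\geq\;\frac{\pi}{2}\;r(E)\;.
\end{equation}
For $r(E)=L$ all angles must equal $\frac{\pi}{2}$, which is Remling's theorem.
The reason behind \eqref{eq-intro} is geometric. The sum of the angles is
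invariant under transfer matrices at real energy, and it is a minimum of bounded
pluriharmonic functions of the Weyl matrices (Theorem~\ref{theo-var}). Once this
is known, \eqref{eq-intro} follows from the Poisson formula. The idea of testing
Weyl functions against bounded harmonic functions is that of \cite{BP,Rem}.

\vspace{.2cm}

Direct sums of scalar operators and the ergodic case both suggest a stronger
conclusion, namely that $r(E)$ of the angles are equal to $\frac{\pi}{2}$. This
is wrong for every $L\geq 2$. For even $L$, Theorem~\ref{theo-example} exhibits
a real Jacobi matrix with finitely many different entries which has purely
absolutely continuous spectrum on an interval and a right limit with all angles
equal to $\frac{\pi}{2L}$. Thus equality holds in \eqref{eq-intro}, although the
conductance $\sum_j\sin^2\theta_j$ tends to $0$ with $L$. For $L=2$ the example
is a sequence of Michelson interferometers with longer and longer arms. For
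larger $L$ it uses the coherent accumulation of small rotations known from
optics \cite{KW}.

\vspace{.2cm}

Nevertheless \eqref{eq-intro} is strong enough for several of the classical
applications. Every recurrent Jacobi matrix is reflectionless in all of its open
channels (Corollary~\ref{coro-rec}). The integral of $r$ obeys a sharp bound,
which for $L=1$ goes back to \cite{DS,PR}. A bounded potential on a strip which
preserves the absolutely continuous spectrum with its multiplicity has to tend
to zero (Theorem~\ref{theo-trace}); the matrix Denisov-Rakhmanov theorem of
\cite{DKS} concerns the case of full multiplicity on a single band. Finally, the
theorem of Avila and Damanik \cite{AD} on generic absence of absolutely
continuous spectrum extends to strips (Theorem~\ref{theo-generic}). Here all
multiplicities are excluded, while positivity of the top Lyapunov exponent,
whose density was studied by Xu \cite{Xu}, only excludes the maximal one.

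\vspace{.2cm}

Two questions are not answered here. It is not decided whether some channel has
to be reflectionless when $\frac{L}{2}<r<L$, nor whether an example as in
Theorem~\ref{theo-example} exists with off-diagonal entries equal to $\one$.
The standard facts on M\"obius transformations and Herglotz functions needed
below are listed in an appendix.

\vspace{.2cm}

\noindent {\bf Notations:} For a square matrix, $\im(Z)=(Z-Z^*)/2\imath$. The
set of $L\times L$ matrices with $\im(Z)>\nul$ is $\UM_L$, and its closure is
$\overline{\UM_L}$. A Herglotz function is an analytic map from the upper
half-plane to $\UM_L$. Its value at a real energy $E$ always means the limit at
$E+\imath 0$. The Poisson measure of $z$ is
$\nu_z(dE)=\frac{1}{\pi}\im(z)|E-z|^{-2}dE$. Calligraphic $\Tt$ and $\Jj$ stand
for $2L\times 2L$ matrices.

\section{Weyl matrices and transmission angles}\label{sec-angles}

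Let $T_n$ be invertible and $V_n$ self-adjoint complex $L\times L$ matrices, and
consider
\begin{equation}\label{eq-jacobi}
(H\phi)_n\;=\;T_{n+1}\phi_{n+1}\,+\,V_n\phi_n\,+\,T_n^*\phi_{n-1}\;,
\qquad \phi_n\in\CC^L\;.
\end{equation}
The Jacobi matrix $H$ is called semi-infinite if $n\geq 1$, with $\phi_0=0$ and
$T_1=\one$, and two-sided if $n\in\ZZ$. Two-sided Jacobi matrices are always
supposed to be bounded. Let $G^z_{>n}$ be the diagonal block at site $n+1$ of
the resolvent of $H$ restricted to the sites larger than $n$. Similarly,
$G^z_{\leq n}$ is the block at site $n$ for the restriction to the remaining
sites. The Weyl matrices at the cut between $n$ and $n+1$ are the Herglotz
functions
$$
Z^+_n(z)\;=\;T_{n+1}G^z_{>n}T_{n+1}^*\;,\qquad
Z^-_n(z)\;=\;-\,(G^z_{\leq n})^{-1}\;.
$$
By the Schur complement formula,
\begin{equation}\label{eq-riccati}
Z^-_n\;=\;z-V_n-T_n^*(Z^-_{n-1})^{-1}T_n\;,\qquad
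Z^+_n\;=\;V_n-z-T_n^*(Z^+_{n-1})^{-1}T_n\;.
\end{equation}
For a semi-infinite $H$ in the limit point case, $Z^+_0(z)=G^z$ is the Green
matrix at the first site, and
$$
r(E)\;=\;\rank\,\im(G^E)
$$
is the multiplicity of the absolutely continuous spectrum. For a two-sided $H$,
let us set $r_\pm(E)=\rank\,\im(Z^\pm_0(E))$. These are the multiplicities of
its two halves, and $H$ itself has multiplicity $r_++r_-$.

\vspace{.2cm}

A pair $(Z^+,Z^-)$ in $\overline{\UM_L}\times\overline{\UM_L}$ will be called
admissible if $Z^++Z^-$ is invertible. All pairs in $\UM_L\times\UM_L$ are
admissible, and so are almost all boundary values of a pair of Herglotz
functions.

\begin{defini}\label{def-angles}
The transmission matrix of an admissible pair is
$$
t\;=\;2\;\im(Z^-)^{\frac{1}{2}}\,(Z^++Z^-)^{-1}\,\im(Z^+)^{\frac{1}{2}}\;.
$$
Its singular values are written as $\sin\theta_j$ with
$\frac{\pi}{2}\geq\theta_1\geq\ldots\geq\theta_L\geq 0$. The $\theta_j$ are the
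transmission angles, and $\Theta(Z^+,Z^-)=\theta_1+\ldots+\theta_L$ is the total
angle.
\end{defini}

This is the usual formula for the transmission amplitudes of stationary
scattering theory \cite{FL}, a fact which only motivates the terminology. The
definition makes sense by item (i) below, and the angles are continuous on the
set of admissible pairs.

\begin{proposi}\label{prop-basic}
Let $(Z^+,Z^-)$ be admissible.

\vspace{.1cm}

\noindent {\rm (i)} $\|t\|\leq 1$, and the number of non-zero angles is at most
$\min_\pm\rank\,\im(Z^\pm)$.

\vspace{.1cm}

\noindent {\rm (ii)} The number of angles equal to $\frac{\pi}{2}$ is at most
$\dim\ker\bigl(Z^-+(Z^+)^*\bigr)$.

\vspace{.1cm}

\noindent {\rm (iii)} For every $Z\in\overline{\UM_L}$, one has
$\;\sup_{Y\in\UM_L}\Theta(Z,Y)=\frac{\pi}{2}\,\rank\,\im(Z)$.
\end{proposi}

\noindent {\bf Proof.} Set $Y_\pm=\im(Z^\pm)^{\frac{1}{2}}$ and
$u=(Z^++Z^-)^{-1}Y_+v$ for $v\in\CC^L$. The imaginary part of $u^*(Z^++Z^-)u$
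gives $\|Y_+u\|^2+\|Y_-u\|^2=\im(u^*Y_+v)$. As $tv=2Y_-u$, it follows that
$$
\|v\|^2-\|tv\|^2\;=\;\|v-2\imath\, Y_+u\|^2\;.
$$
Hence $\|t\|\leq 1$, and the bound on the rank of $t$ is obvious. If
$\|tv\|=\|v\|$, then $v=2\imath Y_+u$. So $v$ is determined by $u$, and
$(Z^++Z^-)u=2\imath\,\im(Z^+)u$, that is $(Z^-+(Z^+)^*)u=0$. This proves (ii).

The inequality $\leq$ in (iii) follows from (i). For the other one choose
$Y=-Z^*+\imath\epsilon$. Then $Z+Y=\imath(2\,\im(Z)+\epsilon)$, so the singular
values of $t$ are $2\sqrt{y(y+\epsilon)}/(2y+\epsilon)$, where $y$ runs through
the eigenvalues of $\im(Z)$. For $y>0$ they tend to $1$ as $\epsilon\to 0$.
\hfill $\Box$

\vspace{.2cm}

Let $\GM$ be the group of all $\Tt$ with $\Tt^*\Jj\Tt=\Jj$. It acts on $\UM_L$
by M\"obius transformations (see the appendix), and on pairs by
$$
\Tt\cdot(Z^+,Z^-)\;=\;\bigl(-\,\Tt\cdot(-Z^+)\,,\;\Tt\cdot Z^-\bigr)\;.
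$$
Equivalently, the two points $Z^-$ and $-(Z^+)^*$ of $\UM_L$ are moved by the
same M\"obius transformation. The recursion \eqref{eq-riccati} then reads
\begin{equation}\label{eq-transfer}
(Z^+_n,Z^-_n)\;=\;\Tt^z_n\cdot(Z^+_{n-1},Z^-_{n-1})\;,\qquad
\Tt^z_n\;=\;\begin{pmatrix}(z-V_n)T_n^{-1}&-T_n^*\\ T_n^{-1}&\nul\end{pmatrix}\;,
\end{equation}
and the transfer matrix $\Tt^z_n$ lies in $\GM$ for real $z$.

\begin{proposi}\label{prop-normal}
Let $Z^\pm\in\UM_L$.

\vspace{.1cm}

\noindent {\rm (i)} The angles of $\Tt\cdot(Z^+,Z^-)$ do not depend on
$\Tt\in\GM$.

\vspace{.1cm}

\noindent {\rm (ii)} There is $\Tt\in\GM$ with $(Z^+,Z^-)=\Tt\cdot(D,D)$, where
$D=\diag(e^{\imath\theta_1},\ldots,e^{\imath\theta_L})$.
\end{proposi}

\noindent {\bf Proof.} For $Z\in\UM_L$ let
$\Phi_Z=\binom{Z}{\one}(2\,\im(Z))^{-\frac{1}{2}}$. With the Wronskian
$\Ww(\Phi,\Psi)=\frac{1}{\imath}\Phi^*\Jj\Psi$ one has
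$\Ww(\Phi_Z,\Phi_Z)=\one$. As $\Tt$ preserves $\Ww$, it follows that
$\Tt\Phi_Z=\Phi_{\Tt\cdot Z}U$ with a unitary $U$. Moreover, for $A=Z^-$ and
$B=-(Z^+)^*$,
$$
\Ww(\Phi_B,\Phi_A)\;=\;\frac{1}{2\imath}\;
\im(Z^+)^{-\frac{1}{2}}(Z^++Z^-)\,\im(Z^-)^{-\frac{1}{2}}\;=\;(\imath\,t)^{-1}\;.
$$
Hence the action of $\Tt$ multiplies $t$ by unitaries from both sides, which
shows (i).

By the appendix, $A$ and $B$ can be made diagonal simultaneously. Next one acts
with $\mbox{\rm SL}(2,\RR)$ on each diagonal entry. Two points of the scalar
upper half-plane can be moved to $e^{\imath\theta}$ and $-e^{-\imath\theta}$ for
some $\the\catcode`\@\relax$\unskip
\end{document}\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\title{Transmission angles and absolutely continuous spectrum
\\ for Jacobi matrices with matrix entries}
\author{}
\date{ }

\newtheorem{theo}{Theorem}
\newtheorem{defini}{Definition}
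\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\UM}{{\mathbb U}}
\newcommand{\GM}{{\mathbb G}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\Ww}{{\cal W}}
\newcommand{\Tt}{{\cal T}}
\newcommand{\Jj}{{\cal J}}
\newcommand{\Mm}{{\cal M}}
\newcommand{\one}{{\bf 1}}
\newcommand{\nul}{{\bf 0}}
\newcommand{\im}{\Im m}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\maketitle

\begin{abstract}
By Remling's theorem, the right limits of a scalar Jacobi matrix are
reflectionless on its absolutely continuous spectrum. Here the corresponding
result is found for $L\times L$ entries and arbitrary spectral multiplicity
$r$. The transmission probabilities $\sin^2\theta_1,\ldots,\sin^2\theta_L$ of
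every right limit satisfy $\theta_1+\ldots+\theta_L\geq\frac{\pi}{2}\,r$, and
this bound is optimal. The more obvious generalization, that $r$ channels are
reflectionless, is false: absolutely continuous spectrum can pass infinitely
many mirrors which transmit each channel with probability only
$\sin^2(\pi/2L)$. The proof rests on the plurisuperharmonicity of the sum of the
angles. Applications include a Denisov-Rakhmanov theorem and the generic absence
of absolutely continuous spectrum for Schr\"odinger operators on strips.
\end{abstract}

\vspace{.5cm}

\section{Introduction}

Building on work of Breimesser and Pearson \cite{BP}, Remling \cite{Rem} proved
that every right limit of a scalar Jacobi matrix is reflectionless on the
essential support of the absolutely continuous spectrum. This one statement
contains the semicontinuity theorem of Last and Simon \cite{LS}, a good part of
Kotani theory and the Denisov-Rakhmanov theorem \cite{Den}. For Jacobi matrices
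with $L\times L$ entries, the absolutely continuous spectrum has a multiplicity
$r(E)$ between $0$ and $L$. Their Weyl theory is developed in \cite{Ber,SB}.
Kotani and Simon \cite{KS} analyzed all multiplicities for almost every member
of an ergodic family, constancy results for minimal families were obtained in
\cite{OC}, and criteria for the multiplicity can be found in \cite{BST}.
Remling's theorem was recently extended by Carvalho and Freitas \cite{CF} to the
set where $r(E)=L$. For $0<r(E)<L$ no analogue seems to be known. Yet this is
the typical case: the Laplacian on a wide strip has full multiplicity only on a
short interval around the band center. The difficulty is that the Weyl matrix
then lies on the boundary of the matrix upper half-plane, where the hyperbolic
distance is of no use.

\vspace{.2cm}

This paper treats all multiplicities. The two Weyl matrices of a two-sided
Jacobi matrix determine $L$ angles $\theta_j(E)\in[0,\frac{\pi}{2}]$, and
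$\sin^2\theta_j(E)$ are the probabilities for transmission from one end to the
other. The main result (Theorem~\ref{theo-main}) states that for every right
limit and almost every energy
\begin{equation}\label{eq-intro}
\theta_1(E)+\ldots+\theta_L(E)\;\geq\;\frac{\pi}{2}\;r(E)\;.
\end{equation}
For $r(E)=L$ all angles must equal $\frac{\pi}{2}$, which is Remling's theorem.
The reason behind \eqref{eq-intro} is geometric. The sum of the angles is
invariant under transfer matrices at real energy, and it is a minimum of bounded
pluriharmonic functions of the Weyl matrices (Theorem~\ref{theo-var}). Once this
is known, \eqref{eq-intro} follows from the Poisson formula. The idea of testing
Weyl functions against bounded harmonic functions is that of \cite{BP,Rem}.

\vspace{.2cm}

Direct sums of scalar operators and the ergodic case both suggest a stronger
conclusion, namely that $r(E)$ of the angles are equal to $\frac{\pi}{2}$. This
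is wrong for every $L\geq 2$. For even $L$, Theorem~\ref{theo-example} exhibits
a real Jacobi matrix with finitely many different entries which has purely
absolutely continuous spectrum on an interval and a right limit with all angles
equal to $\frac{\pi}{2L}$. Thus equality holds in \eqref{eq-intro}, although the
conductance $\sum_j\sin^2\theta_j$ tends to $0$ as $L$ grows. For $L=2$ the
example is a sequence of Michelson interferometers with longer and longer arms.
For larger $L$ it uses the coherent accumulation of small rotations known from
optics \cite{KW}.

\vspace{.2cm}

Nevertheless \eqref{eq-intro} is strong enough for several of the classical
applications. Every recurrent Jacobi matrix is reflectionless in all of its open
channels (Corollary~\ref{coro-rec}). The integral of $r$ obeys a sharp bound,
which for $L=1$ goes back to \cite{DS,PR}. A bounded potential on a strip which
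preserves the absolutely continuous spectrum with its multiplicity has to tend
to zero (Theorem~\ref{theo-trace}); the matrix Denisov-Rakhmanov theorem of
\cite{DKS} concerns the case of full multiplicity on a single band. Finally, the
theorem of Avila and Damanik \cite{AD} on generic absence of absolutely
continuous spectrum extends to strips (Theorem~\ref{theo-generic}). Here all
multiplicities are excluded, while positivity of the top Lyapunov exponent,
whose density was studied by Xu \cite{Xu}, only excludes the maximal one.

\vspace{.2cm}

Two questions are not answered here. It is not decided whether some channel has
to be reflectionless when $\frac{L}{2}<r<L$, nor whether an example as in
Theorem~\ref{theo-example} exists with off-diagonal entries equal to $\one$.
The standard facts on M\"obius transformations and Herglotz functions needed
below are listed in an appendix.

\vspace{.2cm}

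\noindent {\bf Notations:} For a square matrix, $\im(Z)=(Z-Z^*)/2\imath$. The
set of $L\times L$ matrices with $\im(Z)>\nul$ is $\UM_L$, and its closure is
$\overline{\UM_L}$. A Herglotz function is an analytic map from the upper
half-plane to $\UM_L$. Its value at a real energy $E$ always means the limit at
$E+\imath 0$. The Poisson measure of $z$ is
$\nu_z(dE)=\frac{1}{\pi}\im(z)|E-z|^{-2}dE$. Calligraphic $\Tt$ and $\Jj$ stand
for $2L\times 2L$ matrices.

\section{Weyl matrices and transmission angles}\label{sec-angles}

Let $T_n$ be invertible and $V_n$ self-adjoint complex $L\times L$ matrices, and
consider
\begin{equation}\label{eq-jacobi}
(H\phi)_n\;=\;T_{n+1}\phi_{n+1}\,+\,V_n\phi_n\,+\,T_n^*\phi_{n-1}\;,
\qquad \phi_n\in\CC^L\;.
\end{equation}
The Jacobi matrix $H$ is called semi-infinite if $n\geq 1$, with $\phi_0=0$ and
$T_1=\one$, and two-sided if $n\in\ZZ$. Two-sided Jacobi matrices are always
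supposed to be bounded. Let $G^z_{>n}$ be the diagonal block at site $n+1$ of
the resolvent of $H$ restricted to the sites larger than $n$. Similarly,
$G^z_{\leq n}$ is the block at site $n$ for the restriction to the remaining
sites. The Weyl matrices at the cut between $n$ and $n+1$ are the Herglotz
functions
$$
Z^+_n(z)\;=\;T_{n+1}G^z_{>n}T_{n+1}^*\;,\qquad
Z^-_n(z)\;=\;-\,(G^z_{\leq n})^{-1}\;.
$$
By the Schur complement formula,
\begin{equation}\label{eq-riccati}
Z^-_n\;=\;z-V_n-T_n^*(Z^-_{n-1})^{-1}T_n\;,\qquad
Z^+_n\;=\;V_n-z-T_n^*(Z^+_{n-1})^{-1}T_n\;.
\end{equation}
For a semi-infinite $H$ in the limit point case, $Z^+_0(z)=G^z$ is the Green
matrix at the first site, and
$$
r(E)\;=\;\rank\,\im(G^E)
$$
is the multiplicity of the absolutely continuous spectrum. For a two-sided $H$,
let us set $r_\pm(E)=\rank\,\im(Z^\pm_0(E))$. These are the multiplicities of
its two halves, and $H$ itself has multiplicity $r_++r_-$.

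\vspace{.2cm}

A pair $(Z^+,Z^-)$ in $\overline{\UM_L}\times\overline{\UM_L}$ will be called
admissible if $Z^++Z^-$ is invertible. All pairs in $\UM_L\times\UM_L$ are
admissible, and so are almost all boundary values of a pair of Herglotz
functions.

\begin{defini}\label{def-angles}
The transmission matrix of an admissible pair is
$$
t\;=\;2\;\im(Z^-)^{\frac{1}{2}}\,(Z^++Z^-)^{-1}\,\im(Z^+)^{\frac{1}{2}}\;.
$$
Its singular values are written as $\sin\theta_j$ with
$\frac{\pi}{2}\geq\theta_1\geq\ldots\geq\theta_L\geq 0$. The $\theta_j$ are the
transmission angles, and $\Theta(Z^+,Z^-)=\theta_1+\ldots+\theta_L$ is the total
angle.
\end{defini}

This is the usual formula for the transmission amplitudes of stationary
scattering theory \cite{FL}, a fact which only motivates the terminology. The
definition makes sense by item (i) below, and the angles are continuous on the
set of admissible pairs.

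\begin{proposi}\label{prop-basic}
Let $(Z^+,Z^-)$ be admissible.

\vspace{.1cm}

\noindent {\rm (i)} $\|t\|\leq 1$, and the number of non-zero angles is at most
$\min_\pm\rank\,\im(Z^\pm)$.

\vspace{.1cm}

\noindent {\rm (ii)} The number of angles equal to $\frac{\pi}{2}$ is at most
$\dim\ker\bigl(Z^-+(Z^+)^*\bigr)$.

\vspace{.1cm}

\noindent {\rm (iii)} For every $Z\in\overline{\UM_L}$, one has
$\;\sup_{Y\in\UM_L}\Theta(Z,Y)=\frac{\pi}{2}\,\rank\,\im(Z)$.
\end{proposi}

\noindent {\bf Proof.} Set $Y_\pm=\im(Z^\pm)^{\frac{1}{2}}$ and
$u=(Z^++Z^-)^{-1}Y_+v$ for $v\in\CC^L$. The imaginary part of $u^*(Z^++Z^-)u$
gives $\|Y_+u\|^2+\|Y_-u\|^2=\im(u^*Y_+v)$. As $tv=2Y_-u$, it follows that
$$
\|v\|^2-\|tv\|^2\;=\;\|v-2\imath\, Y_+u\|^2\;.
$$
Hence $\|t\|\leq 1$, and the bound on the rank of $t$ is obvious. If
$\|tv\|=\|v\|$, then $v=2\imath Y_+u$. So $v$ is determined by $u$, and
$(Z^++Z^-)u=2\imath\,\im(Z^+)u$, that is $(Z^-+(Z^+)^*)u=0$. This proves (ii).

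The inequality $\leq$ in (iii) follows from (i). For the other one choose
$Y=-Z^*+\imath\epsilon$. Then $Z+Y=\imath(2\,\im(Z)+\epsilon)$, so the singular
values of $t$ are $2\sqrt{y(y+\epsilon)}/(2y+\epsilon)$, where $y$ runs through
the eigenvalues of $\im(Z)$. For $y>0$ they tend to $1$ as $\epsilon\to 0$.
\hfill $\Box$

\vspace{.2cm}

Let $\GM$ be the group of all $\Tt$ with $\Tt^*\Jj\Tt=\Jj$. It acts on $\UM_L$
by M\"obius transformations (see the appendix), and on pairs by
$$
\Tt\cdot(Z^+,Z^-)\;=\;\bigl(-\,\Tt\cdot(-Z^+)\,,\;\Tt\cdot Z^-\bigr)\;.
$$
Equivalently, the two points $Z^-$ and $-(Z^+)^*$ of $\UM_L$ are moved by the
same M\"obius transformation. The recursion \eqref{eq-riccati} then reads
\begin{equation}\label{eq-transfer}
(Z^+_n,Z^-_n)\;=\;\Tt^z_n\cdot(Z^+_{n-1},Z^-_{n-1})\;,\qquad
\Tt^z_n\;=\;\begin{pmatrix}(z-V_n)T_n^{-1}&-T_n^*\\ T_n^{-1}&\nul\end{pmatrix}\;,
\end{equation}
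and the transfer matrix $\Tt^z_n$ lies in $\GM$ for real $z$.

\begin{proposi}\label{prop-normal}
Let $Z^\pm\in\UM_L$.

\vspace{.1cm}

\noindent {\rm (i)} The angles of $\Tt\cdot(Z^+,Z^-)$ do not depend on
$\Tt\in\GM$.

\vspace{.1cm}

\noindent {\rm (ii)} There is $\Tt\in\GM$ with $(Z^+,Z^-)=\Tt\cdot(D,D)$, where
$D=\diag(e^{\imath\theta_1},\ldots,e^{\imath\theta_L})$.
\end{proposi}

\noindent {\bf Proof.} For $Z\in\UM_L$ let
$\Phi_Z=\binom{Z}{\one}(2\,\im(Z))^{-\frac{1}{2}}$. With the Wronskian
$\Ww(\Phi,\Psi)=\frac{1}{\imath}\Phi^*\Jj\Psi$ one has
$\Ww(\Phi_Z,\Phi_Z)=\one$. As $\Tt$ preserves $\Ww$, it follows that
$\Tt\Phi_Z=\Phi_{\Tt\cdot Z}U$ with a unitary $U$. Moreover, for $Z_1=Z^-$ and
$Z_2=-(Z^+)^*$,
$$
\Ww(\Phi_{Z_2},\Phi_{Z_1})\;=\;\frac{1}{2\imath}\;
\im(Z^+)^{-\frac{1}{2}}(Z^++Z^-)\,\im(Z^-)^{-\frac{1}{2}}\;=\;(\imath\,t)^{-1}\;.
$$
Hence the action of $\Tt$ multiplies $t$ by unitaries from both sides, which
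shows (i).

By the appendix, $Z_1$ and $Z_2$ can be made diagonal simultaneously. Next one
acts with $\mbox{\rm SL}(2,\RR)$ on each diagonal entry. Two points of the
scalar upper half-plane can be moved to $e^{\imath\theta}$ and
$-e^{-\imath\theta}$ for some $0<\theta\leq\frac{\pi}{2}$. This leads to a pair
$(D,D)$, whose transmission matrix is $\diag(e^{-\imath\theta_j}\sin\theta_j)$.
By (i), the $\theta_j$ are the angles of the original pair, and they can be
ordered by a permutation matrix. \hfill $\Box$

\begin{proposi}\label{prop-cut}
Let $Z^\pm_n$ be Herglotz functions satisfying {\rm \eqref{eq-riccati}}. Then,
for almost every $E$, the angles of $(Z^+_n(E),Z^-_n(E))$ do not depend on $n$.
\end{proposi}

\noindent {\bf Proof.} For almost every $E$, all the matrices $Z^\pm_n(E)$ and
$Z^+_n(E)+Z^-_n(E)$ exist and are invertible, and \eqref{eq-riccati} holds at
$z=E$. Apply Proposition~\ref{prop-normal}(i) with $\Tt=\Tt^E_n$ to the pair
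$Z^\pm_{n-1}(E)+\imath\epsilon$. As $\epsilon\to 0$, this pair and its image
converge to the admissible pairs at the cuts $n-1$ and $n$. \hfill $\Box$

\vspace{.2cm}

In particular, a two-sided Jacobi matrix $H$ has well-defined angles
$\theta_j(E)$ for almost every $E$. Their sum is denoted by $\Theta_H(E)$, and
for $\im(z)>0$ let us write $\Theta_H(z)=\Theta(Z^+_0(z),Z^-_0(z))$. A channel
$j$ is called open if $\theta_j(E)>0$ and reflectionless if
$\theta_j(E)=\frac{\pi}{2}$.

\section{A variational formula for the total angle}\label{sec-var}

The eigenvalues of $Z\in\UM_L$ lie in the upper half-plane. Let $\Arg(Z)$ be the
sum of their arguments, each taken in $(0,\pi)$. Then
$\Arg(Z)=\im(\Tr\log Z)$ is a bounded pluriharmonic function on $\UM_L$. It is a
continuous branch of the argument of $\det(Z)$, and
$\Arg(-Z^*)=\pi L-\Arg(Z)$.

\begin{theo}\label{theo-var}
For all $Z^\pm\in\UM_L$,
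\begin{equation}\label{eq-var}
2\,\Theta(Z^+,Z^-)\;=\;\min_{\Tt\in\GM}\;
\Bigl(\Arg\bigl(-\,\Tt\cdot(-Z^+)\bigr)\,+\,\Arg\bigl(\Tt\cdot Z^-\bigr)\Bigr)\;.
\end{equation}
In particular, $\Theta$ is plurisuperharmonic on $\UM_L\times\UM_L$.
\end{theo}

\noindent {\bf Proof.} The value $2\Theta$ is attained at the normal form
$(D,D)$. By the invariance of $\Theta$, it remains to show
$\Arg(Z^+)+\Arg(Z^-)\geq 2\,\Theta(Z^+,Z^-)$ for every pair. Write
$(Z^+,Z^-)=\Tt\cdot(D,D)$ as in Proposition~\ref{prop-normal}(ii). Then
$Z^-=\Tt\cdot D$ and $-(Z^+)^*=\Tt\cdot(-D^*)$, so that the claim reads
\begin{equation}\label{eq-increment}
\Arg\bigl(\Tt\cdot(-D^*)\bigr)\,-\,\Arg\bigl(\Tt\cdot D\bigr)\;\leq\;
\sum_{j=1}^L\,(\pi-2\theta_j)\;.
\end{equation}
Let us pass from $D$ to $-D^*$ one diagonal entry at a time. Thus let $W$ be
diagonal, with $j$th entry $w$ and with the other entries fixed in the upper
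half-plane. The variable $w$ occurs in only one column of the numerator and of
the denominator of $\Tt\cdot W$. Therefore $\det(\Tt\cdot W)=p(w)/q(w)$ with
polynomials $p$ and $q$ of degree at most one. Neither vanishes for $\im(w)>0$,
because $\Tt\cdot W$ exists and lies in $\UM_L$.

Now move $w$ along the horizontal segment from $e^{\imath\theta_j}$ to
$-e^{-\imath\theta_j}$. If $p$ is constant, its argument does not change.
Otherwise it has a zero $x-\imath y$ with $y\geq 0$. With $h=y+\sin\theta_j$, the
argument of $p$ then increases by
$$
\int_{-\cos\theta_j}^{\cos\theta_j}\frac{h\,du}{(u-x)^2+h^2}\;\leq\;
2\,\arctan\frac{\cos\theta_j}{h}\;\leq\;\pi-2\theta_j\;.
$$
The same holds for $q$. Both increments lie in $[0,\pi-2\theta_j]$, so that
their difference is at most $\pi-2\theta_j$. Summing over $j$ gives
\eqref{eq-increment}. \hfill $\Box$

\begin{coro}\label{coro-super}
For any two Herglotz functions $Z^\pm$ and $\im(z)>0$,
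$$
\Theta\bigl(Z^+(z),Z^-(z)\bigr)\;\geq\;\int\nu_z(dE)\;\Theta\bigl(Z^+(E),Z^-(E)\bigr)\;.
$$
\end{coro}

\noindent {\bf Proof.} Fix $\Tt$ such that the minimum in \eqref{eq-var} is
attained at the point $z$. Let $h(\zeta)$ be the expression in parentheses,
evaluated at $Z^\pm(\zeta)$. This is a bounded harmonic function, hence the
Poisson integral of its boundary values. One has
$h(\zeta)\geq 2\,\Theta(Z^+(\zeta),Z^-(\zeta))$ for all $\zeta$, with equality at
$z$. The inequality persists almost everywhere on the real line, because
$\Theta$ is continuous at admissible pairs. \hfill $\Box$

\section{Right limits of a semi-infinite Jacobi matrix}\label{sec-main}

\begin{defini}
A two-sided Jacobi matrix $\hat{H}$ is a right limit of $H$ if there is a
sequence $n_k\to\infty$ such that $T_{n_k+j}\to\hat{T}_j$ and
$V_{n_k+j}\to\hat{V}_j$ for all $j\in\ZZ$.
\end{defini}

Right limits exist whenever $V_n$, $T_n$ and $T_n^{-1}$ are uniformly bounded,
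but this is not required. If $H$ has a right limit, then
$\sum_n\|T_n\|^{-1}=\infty$. By Carleman's criterion the Weyl discs of $H$ then
shrink to a point \cite{Ber,SB}, so that $H$ is essentially self-adjoint and
$r(E)$ is defined.

\begin{theo}\label{theo-main}
Let $H$ be a semi-infinite Jacobi matrix whose absolutely continuous spectrum
has multiplicity $r(E)$, and let $\hat{H}$ be any right limit of $H$. Then, for
almost every $E\in\RR$,
\begin{equation}\label{eq-main}
\Theta_{\hat{H}}(E)\;\geq\;\frac{\pi}{2}\;r(E)\;.
\end{equation}
\end{theo}

\noindent {\bf Proof.} Let $Z^+_n$ be the Weyl matrices of $H$, so that
$Z^+_0=G^z$. On the left let us use an absorbing boundary condition. Fix
$Y\in\UM_L$, set $Z^-_0(z)=Y$ and define $Z^-_n$ for $n\geq 1$ by
\eqref{eq-riccati}. These are Herglotz functions. By Corollary~\ref{coro-super}
and Proposition~\ref{prop-cut}, for every $n$ and $\im(z)>0$,
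\begin{equation}\label{eq-finite}
\Theta\bigl(Z^+_n(z),Z^-_n(z)\bigr)\;\geq\;\int\nu_z(dE)\;\Theta(G^E,Y)\;.
\end{equation}

Next let us check that $Z^\pm_{n_k}(z)$ converges to the Weyl matrix
$\hat{Z}^\pm_0(z)$ of $\hat{H}$. Shift $H$ by $n_k$. Then $G^z_{>n_k}$ is the
corner block of the resolvent of a self-adjoint operator $H^+_k$ on the sites
$j\geq 1$. Similarly, $-(Z^-_{n_k})^{-1}$ is the corner block of the resolvent
of an operator $H^-_k$ on the sites $j\leq 0$. It is the restriction of $H$ to
$1,\ldots,n_k$ with $V_1$ replaced by $V_1+Y^{-1}$, shifted and extended by
zero. Since $\im(Y^{-1})<\nul$, one has $\|(H^\pm_k-z)^{-1}\|\leq\im(z)^{-1}$ in
both cases. If $\hat{H}^\pm$ are the two halves of $\hat{H}$ and $\psi$ is
finitely supported, then
$$
(H^\pm_k-z)^{-1}(\hat{H}^\pm-z)\psi\,-\,\psi\;=\;
(H^\pm_k-z)^{-1}(\hat{H}^\pm-H^\pm_k)\psi\;\longrightarrow\;0\;.
$$
The vectors $(\hat{H}^\pm-z)\psi$ are dense, so the resolvents converge
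strongly. This gives the claimed convergence. The limit does not depend on $Y$,
and \eqref{eq-finite} becomes
$$
\Theta_{\hat{H}}(z)\;\geq\;\int\nu_z(dE)\;\Theta(G^E,Y)\;.
$$

Now let $z=E+\imath\epsilon$ tend to the real line. By Fatou's theorem,
$\Theta_{\hat{H}}(E)\geq\Theta(G^E,Y)$ for almost every $E$. This holds
simultaneously for all $Y$ in a countable dense subset of $\UM_L$, and then by
continuity for all $Y\in\UM_L$. Proposition~\ref{prop-basic}(iii) completes the
proof. \hfill $\Box$

\vspace{.2cm}

Reflectionless channels appear as soon as the right limit has no spare ones.

\begin{coro}\label{coro-perfect}
In the situation of Theorem~\ref{theo-main}, let $\hat{r}_\pm$ be the
multiplicities of the two halves of $\hat{H}$. For almost every $E$ the following
holds.

\vspace{.1cm}

\noindent {\rm (i)} $\hat{H}$ has at least $r(E)$ open channels, and
$\hat{r}_\pm(E)\geq r(E)$.

\vspace{.1cm}

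\noindent {\rm (ii)} If $\min_\pm\hat{r}_\pm(E)=r(E)$, then $\hat{H}$ has exactly
$r(E)$ open channels and all of them are reflectionless. Moreover,
$\dim\ker\bigl(\hat{Z}^-_0(E)+\hat{Z}^+_0(E)^*\bigr)\geq r(E)$.

\vspace{.1cm}

\noindent {\rm (iii)} If $r(E)=L$, then $\hat{Z}^-_0(E)=-\hat{Z}^+_0(E)^*$.
\end{coro}

\noindent {\bf Proof.} Each angle is at most $\frac{\pi}{2}$, and at most
$\min_\pm\hat{r}_\pm$ of them are non-zero. Together with \eqref{eq-main} and
Proposition~\ref{prop-basic}(ii), this implies (i) and (ii). Item (iii) is a
special case of (ii). \hfill $\Box$

\vspace{.2cm}

Item (iii) is the result of \cite{Rem} for $L=1$ and that of \cite{CF} for matrix
entries. For a two-sided $H$, right limits are those of its positive half, and
left limits are defined analogously.

\begin{coro}\label{coro-rec}
Let $H$ be a two-sided Jacobi matrix which is a right limit of itself. Then, for
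almost every $E$, it has exactly $r_+(E)$ open channels, and all of them are
reflectionless. If $H$ is also a left limit of itself, then $r_+=r_-$. If two
such operators are right limits of each other, their multiplicities agree.
\end{coro}

\noindent {\bf Proof.} Apply Corollary~\ref{coro-perfect} with $\hat{H}=H$ and
$r=r_+$. It gives the first claim and $r_-\geq r_+$. The reflection $n\mapsto -n$
exchanges $r_+$ and $r_-$ as well as right and left limits, which yields the
second claim. The last one follows from Corollary~\ref{coro-perfect}(i).
\hfill $\Box$

\vspace{.2cm}

This applies to almost every member of an ergodic family, and to every member
of a minimal one, for example to all almost periodic Jacobi matrices with
uniformly invertible off-diagonal entries.

\section{Right limits without a reflectionless channel}\label{sec-example}

The hypothesis in Corollary~\ref{coro-perfect}(ii) cannot be dropped, and
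\eqref{eq-main} cannot be improved.

\begin{theo}\label{theo-example}
Let $L=2k$, let $\alpha_1,\ldots,\alpha_k>0$ satisfy
$\alpha_1+\ldots+\alpha_k=\frac{\pi}{4}$, and let $I\subset(-2,2)$ be a compact
interval. There is a real semi-infinite Jacobi matrix $H$ whose entries take
finitely many values, such that:

\vspace{.1cm}

\noindent {\rm (i)} In the interior of $I$, the spectrum of $H$ is purely
absolutely continuous with $r(E)=1$.

\vspace{.1cm}

\noindent {\rm (ii)} $H$ has a right limit whose angles are
$\alpha_1,\alpha_1,\ldots,\alpha_k,\alpha_k$ for all $E\in(-2,2)$.
\end{theo}

The operator is assembled from three ingredients. Let $e_0,\ldots,e_{L-1}$ be
the standard basis and let us refer to the corresponding components of $\phi$ as
lines.

\vspace{.2cm}

\noindent {\bf The mirror.} Set $\beta_i=(-1)^{i-1}\alpha_i$. With the $i$th
block acting on $e_{2i-2}$ and $e_{2i-1}$, define
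$$
V_{\rm m}\;=\;\bigoplus_{i=1}^k\,\cos\beta_i\begin{pmatrix}0&1\\1&0\end{pmatrix}\;,
\qquad
T_{\rm m}\;=\;\bigoplus_{i=1}^k\,\sin\beta_i\begin{pmatrix}0&1\\-1&0\end{pmatrix}\;.
$$
Let $\hat{H}$ be the two-sided Jacobi matrix with $V_0=V_1=V_{\rm m}$ and
$T_1=T_{\rm m}$, while $V_n=\nul$ and $T_n=\one$ otherwise.

\vspace{.2cm}

\noindent {\bf The background.} Choose $0<b<2$ with $I\subset(-b,b)$ and set
$a=(1-b^2/4)^{\frac{1}{2}}$. Let $P$ be the projection on $e_0$. Let $\Sigma$
annihilate $e_0$, exchange $e_{2i-1}$ and $e_{2i}$ for $1\leq i<k$, and fix
$e_{L-1}$. The background is the Jacobi matrix with
$$
T_n\;=\;P+a(\one-P)\;,\qquad V_n\;=\;(-1)^n\,b\,\Sigma\;.
$$
Line $0$ is free, while the other lines have the spectral gap $(-b,b)$.

\vspace{.2cm}

\noindent {\bf The cavity.} Let $c$ and $N\geq 2$ be even. Inserting a cavity
with center $c$ and radius $N$ means the following modification of the
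background on the sites $c+1-N,\ldots,c+N$. All off-diagonal entries between two
of these sites are set to $\one$, except for $T_{c+1}=T_{\rm m}$. At the two
extreme sites $V_n$ is halved, one sets $V_c=V_{c+1}=V_{\rm m}$, and $V_n=\nul$
at the remaining sites.

\vspace{.2cm}

For $z\in I+\imath[0,1]$, define continuous functions $w$ and $\lambda$ by
$$
w+w^{-1}=z\;,\quad \im(w)<0\;,\qquad\quad
a^2(1+\lambda)^2=(z^2-b^2)\lambda\;,\quad |\lambda|<1\;.
$$
Then $|w|=1$ and $-1<\lambda<0$ on $I$, while $|w|<1$ for $\im(z)>0$. Let
$v_1,\ldots,v_{L-1}$ be an eigenbasis of $\Sigma$ in $e_0^\perp$ with eigenvalues
$\sigma_j=\pm 1$. The solutions of the background equation $H\phi=z\phi$ are
spanned by $w^{\pm n}e_0$ and $\psi^{\sigma_j}_{\pm n}v_j$, where
$$
\psi^\sigma_0=1\;,\qquad
\psi^\sigma_1=\frac{(z-\sigma b)\,\lambda}{a\,(1+\lambda)}\;,\qquad
\psi^\sigma_{n+2}=\lambda\,\psi^\sigma_n\;.
$$
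If a Jacobi matrix agrees with the background for large $n$, a solution is
called outgoing if it is eventually a combination of $w^ne_0$ and the
$\psi^{\sigma_j}_nv_j$. For $\im(z)>0$ these are exactly the solutions which are
square summable at $+\infty$. The first lemma shows that a cavity does not
reflect on line $0$, at any energy in $I$ and for any radius.

\begin{lemma}\label{lem-cavity}
Consider the two-sided background with one cavity of center $0$ and radius $N$.
For $E\in I$ there are outgoing solutions $u^0,\ldots,u^{L-1}$ such that, as
$n\to-\infty$ and uniformly in $E\in I$,
$$
u^0_n\;=\;w^ne_0+O(|\lambda|^{|n|/2})\;,\qquad
u^j_n\;=\;\psi^{\sigma_j}_nv_j+O(1)\;,\quad j\geq 1\;.
$$
\end{lemma}

\noindent {\bf Proof.} Let us fold the lattice at the mirror, by setting
$\Psi^j_d=(\phi^j_{1-d},\phi^j_d)\in\CC^2$ for line $j$ and $d\geq 1$. Inside the
cavity,
$$
\Psi^j_d\;=\;w^{1-d}x^j+w^dy^j\;,\qquad 1\leq d\leq N\;,
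$$
where $x^j\in\CC^2$ is the amplitude arriving at the mirror and $y^j\in\CC^2$
the one leaving it. The same formula defines $\Psi^j_0$. Let $R_\beta$ be the
rotation of $\RR^2$ by $\beta$, and $O_i=R_{\beta_i}$. The equations at the sites
$0$ and $1$ state that $\Psi^{2i-1}_0=O_i\Psi^{2i-2}_1$ and
$\Psi^{2i-2}_0=O_i^*\Psi^{2i-1}_1$. They hold if
\begin{equation}\label{eq-mirror}
y^{2i-1}\;=\;O_i\,x^{2i-2}\;,\qquad y^{2i-2}\;=\;O_i^*\,x^{2i-1}\;,\qquad
i=1,\ldots,k\;.
\end{equation}

Next consider an end of the cavity, on an eigenline of $\Sigma$. In the folded
coordinate, the potential is $\frac{1}{2}\sigma b$ at $d=N$ and
$(-1)^{d-N}\sigma b$ for $d>N$. Here $\sigma$ is the eigenvalue of $\Sigma$ at
the right end, and its negative at the left end. The solution decaying away from
the cavity is $\psi^\sigma_{d-N}$ for $d\geq N$. By the equation at $d=N$, its
value at $d=N-1$ is $\frac{E}{2}+F_\sigma$ with
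$$
F_\sigma\;=\;\frac{E-\sigma b}{2}-a\,\psi^\sigma_1\;=\;
\frac{E-\sigma b}{2}\;\frac{1-\lambda}{1+\lambda}\;.
$$
Let $s=\frac{1}{2}(w^{-1}-w)$, which is purely imaginary and non-zero. Inside the
cavity the decaying solution is thus
$$
\frac{s+F_\sigma}{2s}\,\bigl(w^{d-N}+\varrho_\sigma\,w^{N-d}\bigr)\;,\qquad
\varrho_\sigma\;=\;\frac{s-F_\sigma}{s+F_\sigma}\;,
$$
where $s+F_\sigma\neq 0$ because $F_\sigma$ is real. The choice of $a$ ensures
that
$$
F_+F_-\;=\;\frac{E^2-b^2}{4}\Bigl(1-\frac{4\lambda}{(1+\lambda)^2}\Bigr)
\;=\;\frac{E^2-b^2-4a^2}{4}\;=\;\frac{E^2-4}{4}\;=\;s^2\;.
$$
Therefore $\varrho_-=-\varrho_+$ for all $E\in I$. Set $\tau=\varrho_+w^{2N-1}$
and $S=\diag(-1,1)$. Then decay of the lines $j\geq 1$ on both sides of the
cavity is equivalent to
\begin{equation}\label{eq-walls}
x^{2i}=\tau S\,y^{2i-1}\;,\qquad x^{2i-1}=\tau S\,y^{2i}\quad(1\leq i<k)\;,\qquad
x^{L-1}=\tau S\,y^{L-1}\;.
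\end{equation}

The system \eqref{eq-mirror} and \eqref{eq-walls} is triangular. Given $x^0$, it
determines successively
$y^1,x^2,y^3,\ldots,y^{L-1},x^{L-1},y^{L-2},\ldots,x^1,y^0$. The result is
$$
y^0\;=\;\tau^{L-1}\,Q^*SQ\;x^0\;,\qquad Q\;=\;O_kSO_{k-1}\cdots SO_1\;.
$$
Since $R_{-\alpha}S=SR_\alpha$ and the signs of the $\beta_i$ alternate, one has
$Q=S^{k-1}R_{\pi/4}$. Hence $Q^*SQ=SR_{\pi/2}$, which is off-diagonal. So for
$x^0=(1,0)$ the left component of $y^0$ vanishes. This gives $u^0$.

For $u^j$, take $x^0=0$ and prescribe $\psi^{\sigma_j}_nv_j$ plus a decaying
solution on the lines $1,\ldots,L-1$ to the left of the cavity. As
$s+F_\sigma\neq 0$, this only adds inhomogeneous terms to \eqref{eq-walls}. The
triangular system still has a solution, and all its coefficients are continuous
in $E\in I$. On line $0$ this solution is bounded. \hfill $\Box$

\begin{lemma}\label{lem-mirror}
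For $E\in(-2,2)$, the angles of $\hat{H}$ are
$\alpha_1,\alpha_1,\ldots,\alpha_k,\alpha_k$.
\end{lemma}

\noindent {\bf Proof.} The free half-line has Green function $-w$. Therefore
$Z^-_0=w^{-1}-V_{\rm m}$ and
$Z^+_0=T_{\rm m}(V_{\rm m}-w^{-1})^{-1}T_{\rm m}^*$. As $T_{\rm m}$ anticommutes
with $V_{\rm m}$, both are diagonal in an eigenbasis of $V_{\rm m}$. For the
eigenvalue $\gamma=\pm\cos\beta_i$ they are equal to
$$
Z^-\;=\;\overline{w}-\gamma\;,\qquad
Z^+\;=\;-\,\frac{\sin^2\beta_i}{\overline{w}+\gamma}\;,\qquad\mbox{so that}\qquad
Z^++Z^-\;=\;\frac{\overline{w}^2-1}{\overline{w}+\gamma}\;.
$$
With $|\overline{w}^2-1|=2\,\im(\overline{w})$, one finds $|t|=\sin\alpha_i$.
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof of Theorem~\ref{theo-example}.} Let $H_0$ be the
semi-infinite background, and let $H_m$ be obtained from $H_{m-1}$ by inserting a
cavity of radius $2m$ and center $c_m$ far to the right of the previous ones.
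The data $\binom{T_1\phi_1}{\phi_0}$ of the outgoing solutions of $H_m$ form an
$L$-dimensional plane, which is continuous in $z\in I+\imath[0,1]$. For
$\im(z)>0$ it is spanned by $\binom{-G^z_m}{\one}$, where $G^z_m$ is the Green
matrix of $H_m$. For $m=0$ the plane has this form on $I$ as well, because
$\psi^\sigma_0=1$. Furthermore, $e_0^*\,\im(G^E_0)\,e_0=-\im(w)\geq 2\delta$ on
$I$ for some $\delta>0$.

Suppose that the plane of $H_{m-1}$ has this form on $I$, and fix a cut to the
right of its cavities. Shift the solutions of Lemma~\ref{lem-cavity} by $c_m$,
and multiply $u^0$ by $w^{c_m}$ and the other $u^j$ by $\lambda^{c_m/2}$. Near the
cut they then converge to $w^ne_0$ and $\psi^{\sigma_j}_nv_j$ as $c_m\to\infty$,
uniformly on $I$. Hence at this cut the outgoing plane of $H_m$ converges
uniformly to that of $H_{m-1}$. The transfer matrices to the left of the cut are
the same for both operators. One can therefore choose $c_m$ such that $G^z_m$
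extends continuously to $I$ and
$$
\sup_{E\in I}\,\|G^E_m-G^E_{m-1}\|\;\leq\;2^{-m}\,\delta\;.
$$

Let $H$ contain all these cavities. Then $H_m\to H$ strongly, so that the
spectral measures at the first site converge weakly. In the interior of $I$ they
have the densities $\frac{1}{\pi}\im(G^E_m)$, which converge uniformly. Their
limit is the density of the spectral measure of $H$, and its entry at $e_0$ is at
least $\delta/\pi$. Thus the spectrum of $H$ is purely absolutely continuous
there, with $r\geq 1$. The right limit along the centers $c_m$ is $\hat{H}$, so
that (ii) is Lemma~\ref{lem-mirror}. Its total angle is $\frac{\pi}{2}$, and
Theorem~\ref{theo-main} shows $r\leq 1$. \hfill $\Box$

\vspace{.2cm}

For $\alpha_i=\frac{\pi}{2L}$, the conductance of the mirror is
$L\sin^2(\frac{\pi}{2L})<\frac{\pi^2}{4L}$. Hence there is no lower bound on the
conductance of a right limit in terms of $r$ alone. A free line has angle
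$\frac{\pi}{2}$ and multiplicity $1$ on $I$, and a line with a gap has angle $0$
and multiplicity $0$. Taking direct sums with such lines, one obtains equality
in \eqref{eq-main} for all $L$ and $r$. Using $r$ copies of the example with
$L=2$, this is achieved without any reflectionless channel whenever
$r\leq\frac{L}{2}$.

\section{A trace formula and the decay of potentials on a strip}\label{sec-trace}

Each fixed $\Tt$ in \eqref{eq-var} bounds the multiplicity by the imaginary part
of an analytic function, whose moments can be calculated. A Schr\"odinger
operator on a strip is a Jacobi matrix with
\begin{equation}\label{eq-strip}
T_n\;=\;\one\;,\qquad V_n\;=\;A+\diag(v_n)\;,\qquad v_n\in\RR^L\;.
\end{equation}
Here $A$ is self-adjoint with vanishing diagonal, for instance the adjacency
matrix of the cross-section. For $v=0$, the multiplicity $r_0(E)$ on the
half-line is the number of eigenvalues of $A$ in $(E-2,E+2)$.

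\begin{theo}\label{theo-trace}
Let $H$ be semi-infinite with uniformly bounded $V_n$, $T_n$ and $T_n^{-1}$.

\vspace{.1cm}

\noindent {\rm (i)} One has
$\;\int dE\;r(E)\;\leq\;4\,\liminf_{n\to\infty}\Tr|T_n|$.

\vspace{.1cm}

\noindent {\rm (ii)} If $H$ is of the form {\rm \eqref{eq-strip}} and
$r\geq r_0$ almost everywhere, then $\lim_{n\to\infty}v_n=0$.
\end{theo}

\noindent {\bf Proof.} Let $\hat{H}$ be a right limit and
$C=(\hat{T}_1\hat{T}_1^*)^{\frac{1}{4}}$. Introduce the Herglotz functions
$m_+=C^{-1}\hat{Z}^+_0C^{-1}$ and $m_-=-C(\hat{Z}^-_0)^{-1}C$. Both are analytic
at infinity, with $m_\pm(z)=-C^2z^{-1}+O(z^{-2})$. The matrix
$$
\Tt\;=\;\frac{1}{\sqrt{2}}\begin{pmatrix}\one&-\one\\ \one&\one\end{pmatrix}
\begin{pmatrix}C^{-1}&\nul\\ \nul&C\end{pmatrix}\;\in\;\GM
$$
sends $(\hat{Z}^+_0,\hat{Z}^-_0)$ to the pair $(\one+m_\pm)(\one-m_\pm)^{-1}$. The
function
$$
f(z)\;=\;\sum_\pm\,\Tr\log\bigl((\one+m_\pm)(\one-m_\pm)^{-1}\bigr)
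\;=\;\sum_\pm\,\Tr\Bigl(2\,m_\pm+\frac{2}{3}\,m_\pm^3\Bigr)+O(z^{-5})
$$
has bounded positive imaginary part in the upper half-plane. It is analytic at
infinity, vanishes there and is real for large real $z$. Hence
$f(z)=\int dE\,\xi(E)(E-z)^{-1}$ with a compactly supported
$\xi=\frac{1}{\pi}\im(f)$. Theorems~\ref{theo-var} and \ref{theo-main} and the
leading coefficient of $f$ give
\begin{equation}\label{eq-xi}
\xi\;\geq\;\frac{2}{\pi}\,\Theta_{\hat{H}}\;\geq\;r\quad\mbox{almost everywhere}\;,
\qquad\int dE\;\xi(E)\;=\;4\,\Tr|\hat{T}_1|\;.
\end{equation}
Choosing $\hat{H}$ such that $\Tr|\hat{T}_1|$ is the lower limit proves (i).

In case (ii), $\int dE\,r_0(E)=4L$, so that \eqref{eq-xi} forces $\xi=r_0$. Now
$$
m_+(z)\;=\;-\,z^{-1}-\hat{V}_1z^{-2}-(\hat{V}_1^2+\one)\,z^{-3}+O(z^{-4})\;,
$$
and the same holds for $m_-$ with $\hat{V}_0$. The coefficient of $z^{-3}$ in $f$
therefore shows
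$$
2\,\Tr(\hat{V}_0^2+\hat{V}_1^2)+\frac{16}{3}\,L\;=\;\int dE\;E^2\,r_0(E)
\;=\;4\,\Tr(A^2)+\frac{16}{3}\,L\;.
$$
As $\Tr(\hat{V}_j^2)=\Tr(A^2)+\|\hat{v}_j\|^2$, one concludes $\hat{v}_0=0$. This
is true for every right limit, and thus $v_n\to 0$. \hfill $\Box$

\vspace{.2cm}

The constant in (i) is attained for $v=0$. Item (ii) needs no hypothesis on the
essential spectrum.

\section{Generic potentials on a strip}\label{sec-generic}

Let $S$ be a homeomorphism of a compact metric space $\Omega$, and let $\PP$ be
an ergodic probability measure without atoms. For a bounded measurable
$f:\Omega\to\RR^L$, let $H_{f,\omega}$ be the two-sided operator
\eqref{eq-strip} with $v_n=f(S^n\omega)$.

\begin{theo}\label{theo-generic}
For all $f$ in a dense $G_\delta$ subset of $C(\Omega,\RR^L)$, the operator
$H_{f,\omega}$ has no absolutely continuous spectrum for $\PP$-almost every
$\omega$.
\end{theo}

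The proof follows the scheme of \cite{AD}, which combines a semicontinuous
functional with a dense set of discontinuous examples. The functional is here
the averaged total angle, and the examples come from the following criterion.

\begin{lemma}\label{lem-cube}
Let $H$ be two-sided of the form {\rm \eqref{eq-strip}}, and let
$X_1,\ldots,X_L\subset\RR$ be sets of two points. Suppose that each operator
obtained from $H$ by replacing $v_0$ with an element of
$X_1\times\ldots\times X_L$ is a right limit of $H$. Then $r_+=0$ almost
everywhere.
\end{lemma}

\noindent {\bf Proof.} Replacing $v_0$ by $x$ leaves $Z^+_0$ unchanged and adds
$\diag(v_0-x)$ to $Z^-_0$. Hence Corollary~\ref{coro-perfect}(ii) applies to each
of these right limits. For almost every $E$ with $r_+(E)\geq 1$, it shows
$$
\det\bigl(Z^-_0(E)+Z^+_0(E)^*+\diag(v_0-x)\bigr)\;=\;0\;,\qquad
x\in X_1\times\ldots\times X_L\;.
$$
The left side is affine in each $x_j$, so it would vanish identically. But its
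coefficient of $x_1\cdots x_L$ is $(-1)^L$. \hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof of Theorem~\ref{theo-generic}.} For $\eta\geq 0$ set
$$
\Mm_\eta(f)\;=\;\EE\int\nu_\imath(dE)\;\Theta_{H_{f,\omega}}(E+\imath\eta)\;.
$$
For $\eta>0$, strong resolvent convergence shows that $\Mm_\eta$ is continuous
along uniformly bounded sequences $f_j$ converging in probability. By dominated
convergence, $\Mm_\eta\to\Mm_0$ as $\eta\to 0$. Corollary~\ref{coro-super} and
$\nu_{\imath+\imath\eta}\geq(1+\eta)^{-1}\nu_\imath$ imply
$(1+\eta)\Mm_\eta\geq\Mm_0$. Therefore $\Mm_0=\inf_{\eta>0}(1+\eta)\Mm_\eta$ is
upper semicontinuous along such sequences. In particular, the sets
$\{\Mm_0<\delta\}$ are open in $C(\Omega,\RR^L)$.

Let us show that they are dense. Given a continuous $f$ and $\epsilon>0$, choose
a finite-valued measurable $g_0$ with $\|g_0-f\|_\infty\leq\epsilon$. Consider
the complete metric space of measurable maps $\chi:\Omega\to\{0,1\}^L$ with
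distance $\PP(\chi\neq\chi')$. Fix $N$, a word $(g_0(S^n\omega))_{|n|\leq N}$
which occurs with positive probability, and an arbitrary word of the same length
in the alphabet $\{0,1\}^L$. The set of $\chi$ for which these two words occur
together with positive probability is open. It is also dense. Indeed, almost no
point is periodic. Hence the event that the first word occurs contains a set $B$
of arbitrarily small positive measure such that the sets $S^nB$, $|n|\leq N$,
are disjoint, and one can redefine $\chi$ on them. By Baire's theorem, some
$\chi$ has this property for all $N$ and all such pairs of words.

Set $g=g_0+\epsilon\chi$. By the ergodic theorem, $H_{g,\omega}$ almost surely
satisfies the hypothesis of Lemma~\ref{lem-cube}. Thus $r_+=0$, and
$\Mm_0(g)=0$ by Proposition~\ref{prop-basic}(i). By Lusin's theorem there are
continuous $f_j$ with $\|f_j-f\|_\infty\leq 2\epsilon$ which converge to $g$ in
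probability. Semicontinuity gives $\Mm_0(f_j)\to 0$, which proves the density.

Consequently $\{\Mm_0=0\}$ is a dense $G_\delta$. For $f$ in this set and almost
every $\omega$, the operator $H_{f,\omega}$ has no open channel at almost every
energy. By Poincar\'e recurrence it is both a right and a left limit of itself.
Corollary~\ref{coro-rec} therefore implies $r_+=r_-=0$. \hfill $\Box$

\vspace{.2cm}

For real $A$, it follows from \cite{KS} that, for generic $f$, none of the
Lyapunov exponents vanishes at almost every energy.

\section*{Appendix: reminder on M\"obius transformations and Herglotz functions}

Let us set
$$
\Jj\;=\;\begin{pmatrix}\nul&-\one\\ \one&\nul\end{pmatrix}\;,\qquad
\Tt\cdot Z\;=\;(AZ+B)(CZ+D)^{-1}\quad\mbox{for}\quad
\Tt\;=\;\begin{pmatrix}A&B\\ C&D\end{pmatrix}\;.
$$
If $\Tt^*\Jj\Tt=\Jj$ and $Z\in\UM_L$, then $\Tt\cdot Z$ and $\Tt\cdot Z^*$ exist,
$\Tt\cdot Z\in\UM_L$ and $\Tt\cdot Z^*=(\Tt\cdot Z)^*$. This defines a group
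action of $\GM$ on $\UM_L$ by holomorphic maps, see \cite{SB} and the references
there. It contains the maps $Z\mapsto Z+X$ for self-adjoint $X$ and
$Z\mapsto KZK^*$ for invertible $K$, so that every point can be moved to
$\imath\one$. The Cayley transform $Z\mapsto(Z-\imath)(Z+\imath)^{-1}$ sends
$\UM_L$ to the strict contractions and $\imath\one$ to $\nul$. It conjugates
$\GM$ to $\mbox{\rm U}(L,L)$, which contains the maps $W\mapsto UWU'$ with
unitary $U$ and $U'$. By the singular value decomposition, any two points of
$\UM_L$ can thus be made diagonal simultaneously.

\vspace{.2cm}

The following facts can be found in \cite{GT}. A Herglotz function $Z$ has finite
boundary values almost everywhere. They are invertible, because $-Z^{-1}$ is also
a Herglotz function. If $Z$ is the Stieltjes transform of a matrix measure, the
absolutely continuous part of this measure has density
$\frac{1}{\pi}\im(Z(E))$, and there is no singular part on an open interval to
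which $Z$ extends continuously. The first site is cyclic for a semi-infinite
Jacobi matrix in the limit point case, so that the rank of this density is the
multiplicity of the absolutely continuous spectrum. By the Kato-Rosenblum
theorem, this multiplicity is unchanged under perturbations of finite rank.

\end{document}
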